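\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\len}[1]{\|#1\|}
\newcommand{\hP}{\widehat{P}}

\title{Optimal Trade-Offs for Internal Pattern Matching Queries\\ in Compressed and Dynamic Texts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Internal Pattern Matching (IPM) query locates one fragment of a text inside another fragment that is less than twice as long. Consider a text of length $n$, alphabet size $\sigma$, and substring complexity $\delta$, and let $\rho=\max(2,\frac{n\log\sigma}{\delta\log n})$. Duyster and Kociumaka [SPIRE'24] answer IPM queries in $\Oh(\log n)$ time within the optimal space $\Oh(\delta\log\rho)$.

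We determine the entire time-space trade-off. For every $\tau\in[2\dd\rho]$, we answer IPM and longest common extension queries in $\Oh(\log_\tau\rho)$ time using $\Oh(\delta\tau\log_\tau\rho)$ space. This gives $\Oh(\log\rho)$ time in optimal space and $\Oh(\log n/\log\log n)$ time in $\Oh(\delta\log^{1+\epsilon}n)$ space. We prove a matching cell-probe lower bound for deterministic queries, valid all the way down to optimal space. The same proof shows that deterministic random access to a grammar-compressed string in linear space takes $\Omega(\log n)$ time. For dynamic strings with update time $t_u\ge\log^4 n$, we obtain the optimal query time $\Theta(\log n/\log t_u)$.
\end{abstract}

\section{Introduction}
The input of an Internal Pattern Matching (IPM) query consists of two fragments $X$ and $Y$ of a text $T$, with $|Y|<2|X|$. The output is the set of positions at which $X$ occurs in $Y$, which is always an arithmetic progression. Kociumaka, Radoszewski, Rytter, and Wale\'n~\cite{KRRW24} answer such queries in constant time using $\Oh(n/\log_\sigma n)$ words for $T\in[0\dd\sigma)^n$. Together with Longest Common Extension (LCE) queries and random access, IPM queries make up the PILLAR model~\cite{CKW20}, in which many approximate pattern matching algorithms are formulated.

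Repetitive texts can be stored in much less space. If $T$ has $d_k(T)$ distinct substrings of length $k$, its \emph{substring complexity} is $\delta(T)=\max_{k\ge1} d_k(T)/k$. Throughout the paper, $\delta$ is an upper bound on $\delta(T)$, and
\[\rho=\max\Big(2,\ \frac{n\log\sigma}{\delta\log n}\Big).\]
Kociumaka, Navarro, and Prezza~\cite{KNP23} showed that $\Oh(\delta\log\rho)$ words suffice to represent $T$ and that this is optimal in terms of $n$, $\sigma$, and $\delta(T)$. Duyster and Kociumaka~\cite{DK24} answer IPM queries in $\Oh(r)$ time on any grammar produced by $r$ rounds of recompression. This yields $\Oh(\log n)$ time in $\Oh(\delta\log\rho)$ space, and also $\Oh(\log n)$ time for dynamic strings. To our knowledge, these are the fastest IPM queries known in either setting.

More is known for simpler queries. Block trees~\cite{BCG21,KNP23} offer a full time-space trade-off for random access, and LCE queries take $\Oh(\log n/\log\log n)$ time in $\Oh(\delta\log^{4+\epsilon}n)$ space~\cite{KK26}. Extending a bound of Verbin and Yu~\cite{VY13}, Duyster and Kociumaka~\cite{DK26} proved that the block tree trade-off is optimal if $\delta\ge\log^{2+\epsilon}n$ and the arity is at least $\log^\epsilon n$. They asked whether IPM and LCE queries admit a similar trade-off. They also asked whether random access to a grammar of size $g\le n^{1-\Omega(1)}$ is possible in $o(\log n)$ time and $\Oh(g)$ space.

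\paragraph*{Our result}
We show that IPM and LCE queries can be answered within the bounds that block trees achieve for random access.

\begin{theorem}\label{thm:main}
For every text $T\in[0\dd\sigma)^n$ with $\delta(T)\le\delta$ and every integer $\tau\in[2\dd\rho]$, there is a data structure of size $\Oh(\delta\tau\log_\tau\rho)$ that answers IPM, LCE, and random access queries deterministically in $\Oh(\log_\tau\rho)$ worst-case time. It can be built from the LZ77 parsing of $T$ in $\Oh(\delta\tau\log_\tau\rho\cdot\log^4 n)$ expected time.
\end{theorem}

For $\tau=2$, the space is that of~\cite{DK24}, and the time drops from $\Oh(\log n)$ to $\Oh(\log\rho)$, which is constant for incompressible texts. Larger $\tau$ gives $\Oh(\log n/\log\log n)$ time in $\Oh(\delta\log^{1+\epsilon}n)$ space and constant time in $\Oh(\delta\rho^\epsilon)$ space, for any constant $\epsilon>0$. These bounds apply to every PILLAR operation. Unlike the algorithm of~\cite{DK24}, which runs on an unmodified grammar, ours needs its own preprocessing.

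\paragraph*{Optimality in compressed texts}
Our lower bounds hold in the cell-probe model with cells of $\Oh(\log n)$ bits. They concern deterministic query algorithms and arbitrary preprocessing. In contrast to~\cite{DK26}, we do not cover queries that may err.

\begin{theorem}\label{thm:lower}
Let $\delta\ge52$. Suppose that every $T\in[0\dd\sigma)^n$ with $\delta(T)\le\delta$ can be stored in $M$ cells so that $t$ probes suffice to test whether two given fragments of $T$ match. Then
\[t=\Omega\left(\frac{\log\rho}{\log\big(2+\frac{M}{\delta\log\rho}\big)}\right).\]
\end{theorem}

One IPM or LCE query performs such a test. Choosing $\tau=\Theta(\min(\rho,\frac{M}{\delta\log\rho}))$ in Theorem~\ref{thm:main} therefore gives a tight bound.

\begin{corollary}
Let $\delta\ge52$ and $M\ge C\delta\log\rho$ for a sufficiently large constant $C$. The optimal deterministic time for IPM queries in space $M$, and likewise for LCE queries, is $\Theta\big(1+\log\rho/\log\frac{M}{\delta\log\rho}\big)$.
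\end{corollary}

In particular, the query time in optimal space is $\Theta(\log\rho)$. Our argument also gives a negative answer, for deterministic queries, to the second question of~\cite{DK26}. Hence, the $\Oh(\log n)$ access time that Bille et al.~\cite{BLR15} achieve in $\Oh(g)$ space is optimal.

\begin{theorem}\label{thm:access}
Fix $\epsilon>0$ and let $n^\epsilon\le g\le n^{1-\epsilon}$. With $M$ cells, deterministic random access to binary strings of length $n$ generated by straight-line grammars of size at most $g$ requires $\Omega(\log n/\log(2+M/g))$ probes.
\end{theorem}

\paragraph*{IPM queries in dynamic texts}
In the dynamic setting~\cite{GKKLS18}, a collection of strings grows by three kinds of non-destructive updates: creating a one-character string, concatenating two strings, and splitting a string. Here, $n$ is a known bound on the length of each string and on the number of updates.

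\begin{theorem}\label{thm:dynamic}
For every $t_u\in[\log^4 n\dd n]$, dynamic strings can be maintained with amortized expected update time $\Oh(t_u)$ so that IPM, LCE, and random access queries are answered deterministically in $\Oh(\log n/\log t_u)$ worst-case time. For IPM and LCE queries, this is optimal given the update time.
\end{theorem}

Thus, polylogarithmic updates allow for $\Oh(\log n/\log\log n)$-time queries. The updates are slower than the logarithmic ones of~\cite{GKKLS18,DK24}, and we leave the range $t_u=o(\log^4n)$ open.

\paragraph*{Techniques}
As in a block tree, we move a query into one of $\Oh(\delta)$ short \emph{pieces} of the text. Each piece is parsed by restricted recompression~\cite{J16,KRRW24} into $\Oh(\tau)$ symbols in expectation. The parses are short enough to be stored in the uncompressed data structure of~\cite{KRRW24}. As in~\cite{DK24}, we then search for a proxy pattern in a proxy text and verify the candidates with LCE queries, but the search now takes constant time. The lower bound uses cell sampling~\cite{PTW10,Lar12}. Its new ingredient is a family of texts, built from walks in an expander, in which any $\rho^{-\epsilon}$ fraction of certain queries reveals a constant fraction of the input, for a small constant $\epsilon>0$.

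\section{Preliminaries}

\paragraph*{Basic definitions}
We write $[a\dd b]$ and $[a\dd b)$ for intervals of integers, and we index strings from $0$. A \emph{fragment} $P[i\dd j)$ is given by a reference to $P$ and its two endpoints. Two fragments \emph{match} if they spell the same string. An LCE query asks for the length $\lcp(U,V)$ of the longest common prefix of two fragments. A \emph{backward} LCE query asks the same about suffixes. We use the word RAM with $\Theta(\log n)$-bit words, measure space in words, and assume $2\le\sigma\le n^{\Oh(1)}$. Dictionaries use perfect hashing~\cite{FKS84,DKM94}, with linear space, constant worst-case lookups, and constant amortized expected insertions.

\begin{fact}[\cite{KK19,KRRW24}]\label{fct:base}
For a string of length $m$ over $[0\dd\sigma)$, where $\sigma=m^{\Oh(1)}$, one can build in $\Oh(m)$ time a data structure of size $\Oh(m/\log_\sigma m)$ that answers LCE and IPM queries in $\Oh(1)$ time.
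\end{fact}

\paragraph*{Restricted recompression}
We use the randomized scheme of~\cite{KRRW24,KNP23} with two small changes: the thresholds grow more slowly, and each symbol records the round in which it was created. Lemmas~\ref{lem:consistent} and~\ref{lem:moment} adapt the analysis from those papers.

Every symbol $A$ expands to a string $\exp(A)$ of length $\len{A}$. Characters are symbols that expand to themselves. Let $\gamma=\frac{16}{15}$ and $\ell_r=\gamma^{\lceil r/2\rceil-1}$. A symbol $A$ is \emph{active} in round $r$ if $\len{A}\le\ell_r$. For each even round, every symbol has an independent, uniformly random label \emph{left} or \emph{right}. The same labels are used for all strings.

\begin{definition}
For a non-empty string $P$, let $P_0=P$. Round $r\ge1$ turns $P_{r-1}$ into $P_r$ as follows. Two adjacent symbols $A,B$ are \emph{joined} if both are active and
\begin{itemize}
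\item $r$ is odd and $A=B$, or
\item $r$ is even, $A$ is left, and $B$ is right.
\end{itemize}
Cutting between all adjacent symbols that are not joined splits $P_{r-1}$ into \emph{blocks}. Each block $\beta$ of at least two symbols is replaced with the symbol $(\beta,r)$, which has the same expansion as $\beta$.
\end{definition}

The symbols of $P_r$ partition $P$ into \emph{phrases}. Let $B_r(P)\subseteq[0\dd|P|]$ be the set of their \emph{boundaries}, including $0$ and $|P|$. The \emph{root} of a symbol $(A^e,j)$ created in an odd round $j$ is $A$. Every other symbol is its own root. Thus, each phrase of $P_r$ consists of copies of its root, and the root has length at most $2\ell_r$.

For an integer $b\ge32$, let $r(b)$ be the largest even $r$ with $32\ell_r\le b$. The \emph{$b$-parse} of $P$ is $\hP=P_{r(b)}$. Given matching fragments $P[x\dd x+m)=P'[x'\dd x'+m)$, we refer to the positions $x+o$ and $x'+o$ by their common \emph{offset} $o$.

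\begin{lemma}\label{lem:consistent}
If $P[x\dd x+m)=P'[x'\dd x'+m)$, then the $b$-parses of $P$ and $P'$ satisfy the following.
\begin{enumerate}
\item[(a)] They have the same boundaries at offsets in $[b\dd m-b]$, and the same symbols between these boundaries.
\item[(b)] For $o\in[2b\dd m-2b)$, the phrases containing $P[x+o]$ and $P'[x'+o]$ have the same root $A$. They are also \emph{aligned}: their starting offsets are congruent modulo $\len{A}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha_j=\ell_1+\dots+\ell_j$. We prove by induction that $P_j$ and $P'_j$ have the same boundaries at offsets in $[\alpha_j\dd m-\alpha_j]$, and the same symbols between them. This is clear for $j=0$. Let $j\ge1$, and suppose that $x+o\notin B_j(P)$ for an offset $o$ in this range. If $x+o\notin B_{j-1}(P)$, then $x'+o\notin B_{j-1}(P')$ by induction. Otherwise, the two symbols of $P_{j-1}$ that meet at $x+o$ are joined. Being active, they lie between offsets $\alpha_{j-1}$ and $m-\alpha_{j-1}$. Hence, the same two symbols meet at $x'+o$ and are joined there too. In both cases, $x'+o\notin B_j(P')$. The converse is symmetric, and corresponding blocks are equal by induction. Since $\alpha_{r(b)}<32\ell_{r(b)}\le b$, statement (a) holds for every round $j\le r(b)$.

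For (b), if one of the two phrases lies between offsets $b$ and $m-b$, we apply (a). Otherwise, by (a), both phrases meet this range of offsets in the same interval $I$, whose length exceeds $b$. Both symbols are thus longer than $2\ell_{r(b)}$, so they have the form $(A^e,j)$ and $(A'^{e'},j')$ with $j,j'$ odd. The interior of $I$ contains a boundary of $P_i$ exactly when $i<j$, and a boundary of $P'_i$ exactly when $i<j'$. So $j=j'$. Moreover, $I$ contains a whole phrase of $P_{j-1}$, with symbol $A$. The same phrase appears in $P'_{j-1}$, where it is one of the copies of $A'$. Hence, $A=A'$ and the copies are aligned.
\end{proof}

\begin{lemma}\label{lem:moment}
The $b$-parse of any fixed string $P$ satisfies $\E[|\hP|^4]=\Oh((1+|P|/b)^4)$. In particular, $\E[|\hP|]=\Oh(1+|P|/b)$.
\end{lemma}
\begin{proof}
Let $Z_i=|P_{2i}|-1$. Rounds $2i+1$ and $2i+2$ share the threshold $\gamma^i$. Adjacent active symbols of $P_{2i+1}$ are distinct, because maximal runs have just been collapsed and the new symbols differ from all older ones. Each such pair is joined with probability $\frac14$. At most $2|P|/\gamma^i$ adjacent pairs involve an inactive symbol. Therefore,
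\[\E[Z_{i+1}\mid P_{2i}]\le\tfrac34Z_i+\tfrac{|P|}{2\gamma^i}.\]
Put $\zeta_i=\E[Z_i^4]^{1/4}\gamma^i/|P|$. From $Z_{i+1}^4\le Z_i^3Z_{i+1}$ and $\E[Z_i^3]\le\E[Z_i^4]^{3/4}$, we get $\zeta_{i+1}^4\le\gamma^4(\frac34\zeta_i^4+\frac12\zeta_i^3)$. As $\zeta_0\le1$ and $\gamma^4(\frac34+\frac1{50})<1$, induction gives $\zeta_i\le25$. Finally, $\gamma^i>b/32$ for $i=r(b)/2$.
\end{proof}

\section{Hierarchies of pieces}
We now define the structure on which the queries run, in both the compressed and the dynamic setting. The \emph{$b$-sketch} of a string $P$ consists of:
\begin{itemize}
\item the $b$-parse $\hP$, with the root of each symbol and the length of that root;
\item the boundaries $0=s_0<\dots<s_{|\hP|}=|P|$ and a dictionary mapping each $s_i$ to $i$;
\item the index $\nxt_P(g)=\min\{i:s_i\ge g\}$ for each multiple $g\in[0\dd|P|]$ of $b$.
\end{itemize}
Phrase $i$ is $P[s_i\dd s_{i+1})$. The sketch takes $\Oh(|\hP|+|P|/b)$ space.

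\begin{definition}[Hierarchy]\label{def:hierarchy}
Let $\tau\ge2$ and $h\ge1$ be integers, let $m_0$ be a positive multiple of $512$, and put $m_k=m_0\tau^k$ and $b_k=m_{k-1}/16$. A \emph{hierarchy of height $h$} has a set of strings, called \emph{pieces}, for each level $k\in[0\dd h]$. A \emph{$k$-handle} of a string $U$ is a fragment of a level-$k$ piece that spells $U$. The hierarchy stores:
\begin{enumerate}
\item the $b_k$-sketch of each piece at each level $k\ge1$;
\item for each piece $P$ at level $k\ge1$ and each multiple $g\in[0\dd|P|)$ of $m_{k-1}$, a \emph{link}, which is a $(k-1)$-handle of $P[g\dd\min(g+2m_{k-1},|P|))$;
\item for each level $k$, a \emph{base structure} for constant-time access, LCE, and IPM queries on fragments of the level-$0$ pieces (if $k=0$) or of the $b_k$-parses of the level-$k$ pieces (if $k\ge1$).
\end{enumerate}
\end{definition}

Pieces above level $0$ are never written out. The arguments of a query are given by $h$-handles. A $k$-handle of $U$ immediately gives $k$-handles of all fragments of $U$. Moreover, each fragment of length at most $m_{k-1}$ of a level-$k$ piece is covered by the nearest link starting at or before it.

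\begin{observation}\label{obs:descend}
For $k\ge1$, a $k$-handle of a string of length at most $m_{k-1}$ can be turned into a $(k-1)$-handle in $\Oh(1)$ time. In particular, random access takes $\Oh(h)$ time.
\end{observation}

\subsection{LCE queries in $\Oh(h)$ time}
Reducing LCE queries to a shorter string of consistently chosen phrases is a known idea; see, e.g.,~\cite{KK19}. A sketch gives no access to individual characters, so a single level only provides an approximate answer.

\begin{lemma}\label{lem:coarse}
Let $k\ge1$ and $b=b_k$. Given $k$-handles of strings $U,V$ with $\lcp(U,V)\ge6b$, one can compute in $\Oh(1)$ time an integer $d$ such that $d\le\lcp(U,V)\le d+2b$.
\end{lemma}
\begin{proof}
Let the handles start at position $x$ of $P$ and position $x'$ of $P'$. It suffices to approximate $m=\lcp(P[x\dd|P|),P'[x'\dd|P'|))\ge6b$ and to cap the result at $\min(|U|,|V|)$.

We first find an offset $o\in[2b\dd4b)$ together with the phrases containing $P[x+o]$ and $P'[x'+o]$. Let $g$ and $g'$ be the smallest multiples of $b$ with $g\ge x+2b$ and $g'\ge x'+2b$. If $P$ has a boundary in $[g\dd g+b)$, then $\nxt_P(g)$ locates one, and we let $o$ be its offset. By Lemma~\ref{lem:consistent}(a), $x'+o$ is a boundary of $P'$, and the dictionary gives its index. We proceed symmetrically if $P'$ has a boundary in $[g'\dd g'+b)$. Otherwise, we take $o=3b-1$. Then $x+o\in[g\dd g+b)$ and $x'+o\in[g'\dd g'+b)$, so the phrases have indices $\nxt_P(g)-1$ and $\nxt_{P'}(g')-1$.

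By Lemma~\ref{lem:consistent}(b), the two phrases have the same root and are aligned. Thus, $m\ge d$ for the smaller $d$ of their two ending offsets. If the ending offsets differ, then $m<d+b$ by Lemma~\ref{lem:consistent}(a), and we return $d$.

Otherwise, we ask an LCE query on $\hP$ and $\hP'$, starting from the next phrases, and advance $d$ past all matching symbols. We still have $d\le m$. Now either one of the pieces ends at offset $d$, so that $m=d$, or two distinct symbols start there. If their roots differ, then $m\le d+2b$ by Lemma~\ref{lem:consistent}(b). If their roots are equal, we increase $d$ by the length of the shorter symbol, which preserves $d\le m$. Then $m<d+b$, since otherwise Lemma~\ref{lem:consistent}(a) would make the two symbols equal. In each case, we return $d$.
\end{proof}

\begin{proposition}\label{prp:lce}
A hierarchy of height $h$ answers LCE queries in $\Oh(h)$ time.
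\end{proposition}
\begin{proof}
Let the arguments be $U$ and $V$. For $k<h$, let $U_k,V_k$ be these strings truncated to length at most $m_k$, and let $U_h=U$ and $V_h=V$. Observation~\ref{obs:descend} gives $k$-handles of $U_k$ and $V_k$ for all $k$ in $\Oh(h)$ total time. We compute $\lcp(U_0,V_0)$ with the base structure and return it if it is smaller than $m_0$.

Otherwise, we ascend from level $k=1$, maintaining $\lcp(U_k,V_k)\ge6b_k$. At level $k$, we apply Lemma~\ref{lem:coarse} to $U_k,V_k$, and we move up if $k<h$ and $d\ge6b_{k+1}$. When we stop, either $k=h$ or $\lcp(U_k,V_k)<8b_{k+1}<m_k$. In both cases, $\lcp(U,V)=\lcp(U_k,V_k)$.

Next, we descend, starting with $U'=U_k$ and $V'=V_k$. At level $k\ge1$, we hold $k$-handles of $U',V'$ with $\lcp(U',V')\ge6b_k$. We compute $d$ by Lemma~\ref{lem:coarse} and raise it to $6b_k$ if it is smaller. We then restrict both strings to the positions in $[d-6b_k\dd d+2b_k)$. This decreases $\lcp(U',V')$ by exactly $d-6b_k$ and leaves it at least $6b_k$. The new strings have length at most $8b_k<m_{k-1}$, so we can move to level $k-1$. At level $0$, the base structure gives the exact value, to which we add all the decrements.
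\end{proof}

We always keep a second hierarchy for the reversed strings, so backward LCE queries take $\Oh(h)$ time as well.

\section{IPM query algorithm: Overview}\label{sec:overview}
We may assume $|X|\le|Y|\le\frac32|X|$. Indeed, if $Y$ is longer, every occurrence of $X$ lies in the prefix or the suffix of $Y$ of length $\lfloor\frac32|X|\rfloor$, and we treat these two separately.

A \emph{candidate family} is either a single position of $Y$, which it \emph{covers}, or a pair consisting of
\begin{itemize}
\item a non-empty fragment $C=X[c\dd c+|C|)$, called the \emph{core}, and
\item an arithmetic progression, with difference at most $|C|$, of positions at which $C$ occurs in $Y$.
\end{itemize}
Such a pair covers the position $a-c$ for each term $a$ of the progression. The query algorithm has four steps.
\begin{enumerate}
\item Let $k$ be the smallest level with $|Y|\le m_k$, or $k=h$ if there is none. Obtain $k$-handles of $X$ and $Y$ by Observation~\ref{obs:descend}. If $k=0$, use the base structure and go to the last step.
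\item Now $|X|\ge\frac23|Y|>\frac23m_{k-1}>10b_k$. Use the level-$k$ sketches to compute $\Oh(1)$ candidate families that cover all occurrences of $X$ in $Y$; see Section~\ref{sec:find}.
\item Verify each family with $\Oh(1)$ LCE queries; see Section~\ref{sec:verify}.
\item Merge the resulting $\Oh(1)$ progressions. Their union is a single progression~\cite[Fact~1.1]{KRRW24}, so its two smallest elements and its largest element determine it.
\end{enumerate}

\section{Finding the candidate families}\label{sec:find}
The phrases of the two pieces may have very different lengths. We therefore anchor the search at a position of $Y$ that lies deep inside every occurrence of $X$.

\begin{lemma}\label{lem:find}
Let $k\ge1$ and $b=b_k$. Given $k$-handles of $X$ and $Y$ with $10b\le|X|\le|Y|\le\frac32|X|$, one can compute in $\Oh(1)$ time at most three candidate families that cover all occurrences of $X$ in $Y$.
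\end{lemma}
\begin{proof}
Let $m=|X|$, and let the handles be $P[x\dd x+m)$ and $P'[y\dd y+|Y|)$. Choose multiples $g,g',f$ of $b$ such that
\[g-x\in[b\dd2b),\qquad g'-x\in(m-2b\dd m-b],\qquad f-y\in[\lfloor m/2\rfloor+2b\dd m-2b).\]
The last range has at least $b$ elements because $m\ge10b$. Compute $i=\nxt_P(g)$, $q=\nxt_P(g')-i$, and $j=\nxt_{P'}(f)$. The boundaries of $P$ in $[g\dd g')$ are $s_i,\dots,s_{i+q-1}$.

Consider an occurrence $P'[u\dd u+m)$ of $X$ within $Y$. As $u\in[y\dd y+\lfloor m/2\rfloor]$, we have $f-u\in[2b\dd m-2b)$. In particular, $f$ belongs to $J=[u+g-x\dd u+g'-x)$. By Lemma~\ref{lem:consistent}(a), $P'$ has exactly $q$ boundaries in $J$, at the same offsets as $s_i,\dots,s_{i+q-1}$. If $q\ge1$, the first of them has an index $i'\in[j-q\dd j]$, because $f\in J$.

\emph{Case 1: $q=0$.} Phrase $i-1$ of $P$ contains $[g\dd g')$, and phrase $j-1$ of $P'$ contains $J$. By Lemma~\ref{lem:consistent}(b) at offset $f-u$, these phrases have the same root $A$ and are aligned. So if the stored roots differ, there is no occurrence. Otherwise, we take as the core one of the copies of $A$ that form phrase $i-1$ and lie within $[g\dd g')$. Such a copy exists because $g'-g>6b>2\len{A}$. Every occurrence of $X$ maps the core onto one of the copies of $A$ that form phrase $j-1$ of $P'$. Those copies that lie within $Y$ give a progression with difference $\len{A}$.

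\emph{Case 2: $q=1$.} Every occurrence maps $s_i$ to the boundary of $P'$ with index $j-1$ or $j$. This leaves at most two single positions.

\emph{Case 3: $q\ge2$.} By Lemma~\ref{lem:consistent}(a), the \emph{proxy pattern} $\hP[i\dd i+q-1)$ occurs in $\hP'$ at position $i'$. One IPM query to the base structure examines $q-1$ consecutive starting positions. Since $q+1\le3(q-1)$, three queries find all occurrences of the proxy pattern that start in $[j-q\dd j]$. Each query returns a progression, with a difference $e\le q-1$. The $e$ symbols between consecutive terms form a prefix of the proxy pattern. Hence, the corresponding boundaries of $P'$ form a progression with difference $s_{i+e}-s_i$, and the core $P[s_i\dd s_{i+q-1})$ occurs at each of them. We keep the terms for which this occurrence lies within $Y$.
\end{proof}

\section{Verifying the candidate families}\label{sec:verify}
The following periodicity argument is that of~\cite[Section~8]{DK24}; see also~\cite{KRRW24}. We include it for completeness.

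\begin{lemma}\label{lem:verify}
Given a candidate family, $\Oh(1)$ forward and backward LCE queries suffice to compute a progression of occurrences of $X$ in $Y$ that includes all occurrences covered by the family.
\end{lemma}
\begin{proof}
A single position is tested with one query. Otherwise, let the core start at position $c$ of $X$, and let the progression have first term $a$ and difference $p$. Extend $X[c\dd c+p)$ to a maximal fragment $X[x_1\dd x_2)$ with period $p$. Likewise, extend $Y[a\dd a+p)$ to $Y[y_1\dd y_2)$. Each of the four endpoints takes one LCE query. For every term $a'$, the fragment $Y[a'\dd a'+p)$ matches $X[c\dd c+p)$, so its maximal extension is also $Y[y_1\dd y_2)$. Thus, if $X$ occurs at $u=a'-c$, then
\[[u+x_1\dd u+x_2)=[y_1\dd y_2)\cap[u\dd u+|X|).\]
If $x_1>0$, this forces $u=y_1-x_1$. If $x_2<|X|$, it forces $u=y_2-x_2$. In either case, one position remains to be tested. Otherwise, all of $X$ has period $p$, and a covered position $u$ is an occurrence exactly when $y_1\le u\le y_2-|X|$.
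\end{proof}

With Lemma~\ref{lem:find} and Proposition~\ref{prp:lce}, this completes the algorithm of Section~\ref{sec:overview}.

\begin{proposition}\label{prp:ipm}
Hierarchies of height $h$ for a collection of strings and for their reversals answer IPM queries in $\Oh(h)$ time.
\end{proposition}

The correctness and the running time of the queries do not depend on the random labels.

\section{Constructing the hierarchy for a compressed text}\label{sec:static}
Let $m_0=512\lceil\log_\sigma n\rceil$, and let $h$ be the smallest positive integer with $\delta m_{h-1}\ge n$. Then $h\le2+\log_\tau\rho=\Oh(\log_\tau\rho)$. The only piece at level $h$ is $T$, so every fragment of $T$ is its own $h$-handle.

For $k<h$ and $m=m_k$, the \emph{windows} are the fragments $T[2jm\dd\min(2jm+4m,n))$ with $0\le 2jm<n$. The level-$k$ pieces are the windows that have no earlier occurrence in $T$. We count them as one counts the marked blocks of a block tree~\cite{KNP23}.

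\begin{lemma}\label{lem:pieces}
Each level $k<h$ has at most $3\delta+4$ pieces. The leftmost occurrence of every non-empty substring of $T$ of length at most $2m_k$ lies within one of them.
\end{lemma}
\begin{proof}
Such a leftmost occurrence lies within some window, and that window cannot occur earlier. For the count, disregard the first window and the last three. If one of the remaining windows, starting at $2jm$, is a piece, then each of the $2m$ fragments of length $6m$ starting in $(2jm-2m\dd2jm]$ contains it and is thus a leftmost occurrence. There are only $d_{6m}(T)\le6m\delta$ leftmost occurrences of this length.
\end{proof}

All pieces are substrings of $T$, so the links of Definition~\ref{def:hierarchy} exist. For the same reason, the reversed pieces form a hierarchy for the reversed text.

\begin{lemma}\label{lem:space}
The expected size of the hierarchy is $\Oh(\delta\tau\log_\tau\rho)$.
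\end{lemma}
\begin{proof}
A level $k\in[1\dd h]$ has $\Oh(\delta)$ pieces, of total length $\Oh(\delta\tau b_k)$. By Lemma~\ref{lem:moment}, their links and sketches take $\Oh(\delta\tau)$ expected space. The base structure is that of Fact~\ref{fct:base} for the concatenated parses, with symbols replaced by their ranks. It also takes $\Oh(\delta\tau)$ expected space.

At level $0$, we apply Fact~\ref{fct:base} to the concatenated pieces, of total length $N=\Oh(\delta\log_\sigma n)$. If $N\ge\sqrt n$, this takes $\Oh(N/\log_\sigma n)=\Oh(\delta)$ space. Otherwise, we store the characters explicitly and apply Fact~\ref{fct:base} to their ranks, in $\Oh(N)$ space. This is $\Oh(\delta)$ if $\delta\ge\sqrt n$, and it is $\Oh(\delta\log n)=\Oh(\delta\log\rho)$ if $\delta<\sqrt n$. Finally, $\log\rho\le\tau\log_\tau\rho$.
\end{proof}

This proves the space and query bounds of Theorem~\ref{thm:main}. For the construction, we need to parse long strings without reading them. Fix an even $R=\Oh(\log n)$ such that $\ell_R\ge n$ and $R\ge r(b_h)$. We call a string $P$ of length at most $n$ \emph{parsed} if we hold the list $P_R$, whose expected length is $\Oh(1)$ by Lemma~\ref{lem:moment}. Symbols are kept in a dictionary. Each stores its round, its length, and its block in run-length form. Labels are drawn on first use and then stored. By descending from $P_R$, we find the phrase of any $P_r$ that contains a given position in $\Oh(R+|P_R|)$ time. By expanding $P_R$, we list $P_r$ in $\Oh(|P_r|)$ time.

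The next lemma follows the usual way of concatenating recompressed strings; cf.~\cite{GKKLS18} and the popped sequences of~\cite{I17,DK24}.

\begin{lemma}\label{lem:concat}
Given fragments $U,V$ of parsed strings with $0<|UV|\le n$, the string $UV$ can be parsed in $\Oh(\log^2n)$ amortized expected time.
\end{lemma}
\begin{proof}
We represent $(UV)_r$ as a list of at most $4r$ explicit symbols and at most two \emph{implicit} items. An implicit item is a fragment of $P_r$ for a parsed string $P$, stored as a range of positions in $P$. For $r=0$, the items are $U$ and $V$.

To perform round $r+1$, consider the blocks of an implicit item, viewed as a string on its own. Joining depends only on the two symbols involved. Hence, all these blocks, except possibly the first and the last, are blocks of both $P_r$ and $(UV)_r$. They turn into a fragment of $P_{r+1}$, which becomes the new implicit item. We find the first and the last block by two descents and make them explicit, in run-length form. We then apply the round directly to the explicit parts, in $\Oh(r+1)$ time. Each of the at most four added blocks ends up inside a single symbol, so at most $4r+4$ explicit symbols remain. After round $R$, we write out the implicit items. Each round takes $\Oh(R)$ expected time.
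\end{proof}

We use two facts about the number $z$ of phrases in the LZ77 parsing of $T$. First, $\delta(T)\le z=\Oh(\delta\log\rho)$~\cite{KNP23}. Second, after $\Oh(z\log^4n)$-time preprocessing of the parsing, the leftmost occurrence of any given fragment of $T$ can be found in $\Oh(\log^3n)$ time~\cite[Section~6]{KK20}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the construction remains. A window with no earlier occurrence contains the first position of an LZ77 phrase. So at most $2z$ windows per level need a leftmost-occurrence query, and all pieces are found in $\Oh(z\log^4n)$ time. By Lemma~\ref{lem:pieces}, each link takes one more such query.

We parse $T$ from left to right with $\Oh(\log n)$ applications of Lemma~\ref{lem:concat} per LZ77 phrase, using doubling for self-overlapping phrases. One further application parses each piece. The characters of the level-$0$ pieces are extracted in $\Oh(\delta\log^2n)$ expected time. Sketches and base structures are then built in time linear in their size, apart from sorting the symbols. The reversed hierarchy is handled symmetrically. If the total length of the parses exceeds twice the bound on its expectation, we restart with fresh labels. This makes the space bound hold in the worst case, and the total expected time is $\Oh(\delta\tau\log_\tau\rho\cdot\log^4n)$.
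\end{proof}

The construction uses $\delta$ only to choose $h$. If $\delta=\delta(T)$ is not known, one can use $z$ in its place. This does not increase $h$, and level $h$ then takes $\Oh(z)=\Oh(\delta\log\rho)$ space.

\section{Maintaining the hierarchy for dynamic texts}\label{sec:dynamic}
Updates are non-destructive, so pieces only need to be added. Since the parses are short, a naive base structure is enough.

\begin{lemma}\label{lem:dynbase}
A set of strings can be maintained so that inserting a string $Z$ takes $\Oh(|Z|^4)$ amortized expected time, and access, LCE, and IPM queries on fragments take $\Oh(1)$ worst-case time.
\end{lemma}
\begin{proof}
We store the strings explicitly, keep a trie of all their suffixes, and record the trie node of every fragment. An LCE query asks for the depth of a lowest common ancestor, which is available in constant time under leaf insertions~\cite{CH05}. For IPM queries, we enumerate all fragments $Y$ of $Z$ and, from left to right, all fragments $X$ of $Y$ with $|Y|<2|X|$. We add the position of $X$ to a progression kept in a dictionary, under the key formed by $Y$ and the trie node of $X$. A query is then one lookup.
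\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dynamic}]
Let $\tau=\max(2,\lceil t_u^{1/8}\rceil)$ and $m_0=512$, and let $h$ be the smallest positive integer with $m_{h-1}\ge n$. Thus, $h=\Oh(\log n/\log t_u)$. We maintain an AVL grammar~\cite{Ryt03} for the collection, that is, persistent balanced binary trees with characters in the leaves. Each stored string is spelled by a node of height $\Oh(\log n)$, and each update creates $\Oh(\log n)$ nodes in $\Oh(\log n)$ time.

Every node contributes one piece to each level. For a leaf, this is its character. For a node whose children spell $U$ and $V$, the level-$h$ piece is $UV$. For $k<h$, the level-$k$ piece consists of the last $\min(|U|,2m_k)$ characters of $U$ followed by the first $\min(|V|,2m_k)$ characters of $V$. To find a $k$-handle of a fragment of length at most $2m_k$, we descend to the lowest node that contains the fragment. Either this node is a leaf, or the fragment meets both of its children. In both cases, the level-$k$ piece of the node contains the fragment. Hence, each link exists and is found in $\Oh(\log n)$ time.

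We process new nodes bottom-up and parse each of their pieces by Lemma~\ref{lem:concat}. A piece at level $k\ge1$ has length $\Oh(\tau b_k)$, so it has $\Oh(\tau)$ links. By Lemmas~\ref{lem:moment} and~\ref{lem:dynbase}, building its sketch and inserting its parse into the base structure takes $\Oh(\tau^4)$ expected time. Level-$0$ pieces have constant length. An update creates $\Oh(\log^2n)$ pieces, so its amortized expected cost is
\[\Oh\big(\log^2n\cdot(\log^2n+\tau\log n+\tau^4)\big)=\Oh(\log^4n+\tau^4\log^2n)=\Oh(t_u).\]
The reversed strings are maintained symmetrically. Queries take $\Oh(h)$ time by Observation~\ref{obs:descend} and Propositions~\ref{prp:lce} and~\ref{prp:ipm}.
\end{proof}

\section{Proving the lower bounds}\label{sec:lower}
We first study a problem about walks in a layered graph, then encode it in a text, and finally apply cell sampling.

\subsection{Walks and their outcomes}
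Let $V$ be a set whose size $W$ is a perfect square. We equip $\mathbb{R}^V$ with the norm $\|f\|=(\frac1W\sum_vf(v)^2)^{1/2}$.

\begin{fact}[{Gabber and Galil~\cite{GG81}; see~\cite[Section~8]{HLW06}}]\label{fct:expander}
There are permutations $\varphi_1,\dots,\varphi_8$ of $V$ such that the operator $(Hf)(v)=\frac18\sum_{a=1}^8f(\varphi_a(v))$ is symmetric and satisfies $\|Hf\|\le\frac{5\sqrt2}{8}\|f\|\le0.9\|f\|$ for every $f$ with mean zero.
\end{fact}

Fix positive integers $L$ and $\Delta$ such that $K:=W\Delta/\mathrm{e}\ge1$. An \emph{input} consists of $L$ \emph{layers}. Layer $i\in[1\dd L]$ is a permutation $\pi_i$ of $V$ together with a function $\omega_i:V\to[0\dd\Delta)$. A \emph{walk} is a sequence $p=(v_0,a_1,x_1,\dots,a_L,x_L)$ with $v_0\in V$, $a_i\in[1\dd8]$, and $x_i\in\{0,1\}$. The set of all $W16^L$ walks does not depend on the input. On a given input, $p$ visits the vertices
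\[u_i=\varphi_{a_i}(v_{i-1}),\qquad v_i=\begin{cases}u_i&\text{if }x_i=0,\\ \pi_i(u_i)&\text{if }x_i=1.\end{cases}\]
Its \emph{weight} is $y=\sum_{i=1}^Lx_i\,\omega_i(u_i)\in[0\dd L\Delta)$, and its \emph{outcome} is the pair $(v_L,y)$.

A set $Q$ of walks is \emph{dense} if it contains at least a $2^{-L/200}$ fraction of all walks. Two walks \emph{split at step $i$} if they agree on $v_0,a_1,x_1,\dots,a_i$ and differ in $x_i$. Such walks share the vertex $u_i$. Given $Q$ and an input, let $S_i\subseteq V$ be the set of these shared vertices over all pairs of walks in $Q$ that split at step $i$.

\begin{lemma}\label{lem:split}
If $Q$ is dense, then $\sum_{i=1}^L|S_i|\ge WL/4$ for every input.
\end{lemma}
\begin{proof}
For a walk $p$, let $\nu(p)=|\{i:u_i\notin S_i\}|$. Generate a walk from left to right as follows. Choose $v_0$ and each $a_i$ uniformly. If $u_i\in S_i$, choose $x_i$ uniformly too. If $u_i\notin S_i$, at most one value of $x_i$ extends the current prefix to a walk in $Q$; choose that value, or $0$ if there is none. Each $p\in Q$ is generated with probability $2^{\nu(p)}/(W16^L)$. So $\E[\mathbf{1}_Q2^{\nu}]\le1$, where the expectation is over a uniformly random walk. By the Cauchy--Schwarz inequality, the fraction $\mu$ of walks that belong to $Q$ satisfies
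\[\mu^2\le\E[\mathbf{1}_Q2^{\nu}]\cdot\E[2^{-\nu}]\le\E[2^{-\nu}].\]

We bound the right-hand side by the standard spectral argument for expander walks. Let $D_i$ be the operator that halves the values of a function outside $S_i$, and let $(N_if)(u)=\frac12(f(u)+f(\pi_i(u)))$. Then $\E[2^{-\nu}]$ is the mean of $HD_1N_1\cdots HD_LN_L\mathbf{1}$. As $\|N_i\|\le1$, this is at most $\prod_i\|HD_i\|$, and each factor is at most $1$.

Let $J$ be the operator that replaces a function with its mean. By Fact~\ref{fct:expander}, $\|H-0.1J\|\le0.9$. If $|S_i|\le W/2$, then $\|JD_i\|\le\|D_i\mathbf{1}\|\le\sqrt{5/8}<0.8$, and so $\|HD_i\|\le0.9+0.08=0.98$. If $\sum_i|S_i|<WL/4$, this applies to more than $L/2$ indices $i$. Then $\mu\le0.98^{L/4}<2^{-L/200}$, so $Q$ is not dense.
\end{proof}

Once the later layers are known, two walks that split at step $i$ reveal one value of $\pi_i$ and one value of $\omega_i$. This gives the following bound.

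\begin{lemma}\label{lem:count}
Fix a dense set $Q$ and prescribe an outcome for each walk in $Q$. At most a $K^{-WL/4}$ fraction of all inputs produce all the prescribed outcomes.
\end{lemma}
\begin{proof}
Choose the input uniformly at random. Given layers $i+1,\dots,L$, we can trace each walk in $Q$ backwards from its prescribed outcome, because every step applies a permutation. This gives a \emph{required state} after step $i$: a vertex $v_i$ and a total weight of the first $i$ steps.

Consider two walks in $Q$ that split at step $i$. Let their required states be $(u,y)$ for the walk with $x_i=0$ and $(u',y')$ for the other. We say that this pair \emph{demands} $\pi_i(u)=u'$ and $\omega_i(u)=y'-y$. Let $c_i$ be the number of distinct vertices $u$ in these demands, and let $\mathcal{E}_i$ be the event that layer $i$ meets all of them. The demands depend only on layers $i+1,\dots,L$. Conditioned on these layers, $\mathcal{E}_i$ has probability at most
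\[\frac{1}{W(W-1)\cdots(W-c_i+1)\,\Delta^{c_i}}\le\frac{1}{(W!)^{c_i/W}\Delta^{c_i}}\le K^{-c_i}.\]
Averaging over layers $1,2,\dots,L$ in this order yields $\E\big[\prod_i\mathbf{1}_{\mathcal{E}_i}K^{c_i}\big]\le1$.

If an input produces all the prescribed outcomes, then the required states are the actual ones. Hence, every $\mathcal{E}_i$ holds and $c_i=|S_i|$. By Lemma~\ref{lem:split}, the product is then at least $K^{WL/4}$. Markov's inequality completes the proof.
\end{proof}

\subsection{Encoding the walks in a text}
As in the space lower bound of~\cite{KNP23}, we store information in the positions of short strings that are surrounded by zeros. Assign to the vertices $v\in V$ distinct \emph{codewords} $C_v\in[0\dd\sigma)^\lambda$ that begin and end with $\mathtt1$, where $\lambda=\lceil\log_\sigma W\rceil+2$. Let $\Lambda=\lambda+L\Delta$ and $\Lambda_i=48^{L-i}\Lambda$.

We define strings $F_i(v)$ of length $\Lambda_i$, starting from $F_L(v)=C_v\mathtt0^{\Lambda-\lambda}$. The string $F_{i-1}(v)$ is the concatenation, over $a=1,\dots,8$ and with $u=\varphi_a(v)$, of
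\[\mathtt0^{\Lambda_i}\,F_i(u)\,\mathtt0^{\Lambda_i}\ \cdot\ \mathtt0^{\Lambda_i+\omega_i(u)}\,F_i(\pi_i(u))\,\mathtt0^{\Lambda_i-\omega_i(u)}.\]
The text $T$ begins with the \emph{reference part}, which concatenates $\mathtt0^\Lambda F_L(v)$ over all $v\in V$. It continues with the \emph{main part}, which concatenates $\mathtt0^{\Lambda_0}F_0(v)$ over all $v\in V$. It is then padded with zeros to length $n$. This is possible if
\begin{equation}\label{eq:fit}
4W\Lambda\cdot48^L\le n.
\end{equation}

\begin{lemma}\label{lem:delta}
For every input, $\delta(T)\le52W$.
\end{lemma}
\begin{proof}
We bound $d_k(T)$ for each $k\ge1$. If $k<\lambda/3$, then $k\le\lambda-3$ and $d_k(T)\le\sigma^{\lambda-3}\le W$. Codewords are separated by at least $\Lambda$ zeros. So if $\lambda/3\le k\le\Lambda$, a fragment of length $k$ meets at most one codeword, and $d_k(T)\le1+W(k+\lambda)\le5Wk$.

Now let $k>\Lambda$. At most $2W\Lambda<2Wk$ fragments start in the reference part, and we count the strings spelled by the others. If $k>\Lambda_0$, there are at most $1+2W\Lambda_0\le3Wk$ of them. Otherwise, choose $i$ with $\Lambda_i/48<k\le\Lambda_i$. The main part consists of copies of the $W$ strings $F_i(v)$, separated by runs of at least $\Lambda_i$ zeros. Each fragment meets at most one copy, so there are at most $1+W(k+\Lambda_i)\le50Wk$ such strings.
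\end{proof}

The codewords in the main part correspond bijectively to the walks. If a walk $p$ has outcome $(v,y)$, then its codeword is $C_v$ and starts at position $\base(p)+y$. Here, $\base(p)$ is the position that it would have if all weights were zero. The values $\base(p)$ are distinct multiples of $\Lambda$, and they do not depend on the input.

For a walk $p$, a vertex $v$, and $y\in[0\dd L\Delta)$, let the \emph{test} $(p,v,y)$ ask whether the length-$\lambda$ fragment starting at $\base(p)+y$ matches the copy of $C_v$ in the reference part. Every occurrence of $C_v$ begins and ends with $\mathtt1$, so it coincides with one of the codewords placed in $T$. Since $y$ and all weights are smaller than $\Lambda$, we obtain the following.

\begin{observation}\label{obs:test}
The test $(p,v,y)$ is positive if and only if $p$ has outcome $(v,y)$.
\end{observation}

\subsection{Sampling the cells}
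\begin{proof}[Proof of Theorem~\ref{thm:lower}]
At least one probe is always needed. We may thus assume that $\rho$ exceeds a large constant and that $M\le n$, since otherwise the claimed bound is $\Omega(1)$ or weaker. Set
\[W=\big\lfloor\sqrt{\delta/52}\big\rfloor^2,\qquad\Delta=\lceil\rho^{1/3}\rceil,\qquad L=\lfloor\tfrac13\log_{48}\rho\rfloor.\]
Then $W=\Theta(\delta)$ and $\lambda=\Oh(\log_\sigma n)$. The left-hand side of~\eqref{eq:fit} is $\Oh(\delta\log_\sigma n\cdot\rho^{2/3}\log\rho)=\Oh(n\rho^{-1/3}\log\rho)$, so~\eqref{eq:fit} holds. By Lemma~\ref{lem:delta}, every input yields a text with $\delta(T)\le\delta$. Moreover, $K=\Omega((\delta\rho)^{1/3})=n^{\Omega(1)}$, because $\delta\rho\ge n/\log n$.

Let $w=\Oh(\log n)$ be the cell size. Fix a constant $c\in(0,1]$ with $(n2^w)^c<K^{1/4}$, and let $s=\lfloor cWL\rfloor=\Theta(\delta\log\rho)$. If $t>s/2$, then $t=\Omega(\log\rho)$ and we are done, so assume $t\le s/2$. By adding unused cells, we may also assume $M\ge s$. This changes the claimed bound by only a constant factor. It now suffices to refute the inequality
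\begin{equation}\label{eq:sample}
\Big(\frac{s}{2M}\Big)^t\ge2^{-L/200},
\end{equation}
since its negation reads $t>L/(200\log\frac{2M}{s})$.

A \emph{sample} is a set of $s$ cell addresses together with contents for these cells. It \emph{resolves} a test if the query algorithm, run on these contents, probes no other cell. Fix an input. A uniformly random set of $s$ addresses contains the at most $t$ cells probed by a given test with probability at least $(\frac{s-t}{M})^t\ge(\frac{s}{2M})^t$. Each walk has exactly one positive test. So if~\eqref{eq:sample} holds, some sample taken from the data structure resolves the positive tests of a dense set of walks. Assign one such sample to each input.

Now fix an assigned sample, and collect all the tests that it resolves with a positive answer. This collection depends on the sample alone. By Observation~\ref{obs:test}, it prescribes the outcomes of a dense set of walks, and every input assigned this sample produces these outcomes. By Lemma~\ref{lem:count}, the sample is assigned to at most a $K^{-WL/4}$ fraction of the inputs. However, there are at most $(M2^w)^s\le(n2^w)^{cWL}<K^{WL/4}$ samples. They cannot account for all inputs, which is a contradiction.
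\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:access}]
We may assume that $n$ is large and $M\le n$. We restrict the inputs so that each $\pi_i$ is the identity, and we set $\lambda=1$ and $C_v=\mathtt1$ for all $v$. The final vertex of a walk is now known in advance, and $T[\base(p)+y]=\mathtt1$ holds for $y\in[0\dd L\Delta)$ exactly when $p$ has weight $y$. So random access queries can serve as tests. Lemma~\ref{lem:split} holds for every input, and the proof of Lemma~\ref{lem:count} goes through with $K=\Delta$, using only the demands on $\omega_i$.

Let $\Delta=\lceil n^{\epsilon/3}\rceil$ and $L=\lfloor\frac\epsilon3\log_{48}n\rfloor$, and let $W=\Theta(g/\log n)$ be a perfect square. Then~\eqref{eq:fit} holds. We build a grammar with non-terminals for all $F_i(v)$, for $\mathtt0^j$ with $j\in[1\dd\Delta]$, for all $\mathtt0^{\Lambda_i}$ and $\mathtt0^{\Lambda_i-\Delta}$, and for the final padding. Each run of zeros in the definition of $T$ is a concatenation of at most two of these. So the grammar has size $\Oh(WL+\Delta+\log^2n)$, which is at most $g$ if the constant in the choice of $W$ is small enough. As $K=n^{\Omega(1)}$, the sampling argument applies with $s=\Theta(WL)=\Theta(g)$ and $L=\Theta(\log n)$.
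\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dynamic}]
Take the texts from the proof of Theorem~\ref{thm:lower} with $\sigma=2$ and $\delta=52$, so that $W=1$ and $\log\rho=\Theta(\log n)$. Each is assembled from $\Oh(\log n)$ runs of zeros and one codeword by $\Oh(\log n)$ concatenations, so $\Oh(\log^2n)$ updates create it. For some choice of the random bits, these updates write $\Oh(t_u\log^2n)$ cells. Storing the written cells in a dictionary gives a static data structure of this size, with the same query time up to a constant factor. The proof of Theorem~\ref{thm:lower} then gives the bound $\Omega(\log n/\log(t_u\log n))=\Omega(\log n/\log t_u)$.
\end{proof}

\begin{thebibliography}{KRRW24}
\small
\bibitem[BCG+21]{BCG21} D.~Belazzougui, M.~C\'aceres, T.~Gagie, P.~Gawrychowski, J.~K\"arkk\"ainen, G.~Navarro, A.~Ord\'o\~nez, S.~J. Puglisi, and Y.~Tabei. Block trees. \emph{J. Comput. Syst. Sci.}, 2021.
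\bibitem[BLR+15]{BLR15} P.~Bille, G.~M. Landau, R.~Raman, K.~Sadakane, S.~R. Satti, and O.~Weimann. Random access to grammar-compressed strings and trees. \emph{SIAM J. Comput.}, 2015.
\bibitem[CH05]{CH05} R.~Cole and R.~Hariharan. Dynamic LCA queries on trees. \emph{SIAM J. Comput.}, 2005.
\bibitem[CKW20]{CKW20} P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz. Faster approximate pattern matching: A unified approach. In \emph{FOCS}, 2020.
\bibitem[DK24]{DK24} A.~Duyster and T.~Kociumaka. Logarithmic-time internal pattern matching queries in compressed and dynamic texts. In \emph{SPIRE}, 2024. Full version: arXiv:2503.03488.
\bibitem[DK26]{DK26} A.~Duyster and T.~Kociumaka. Random access in grammar-compressed strings: Optimal trade-offs in almost all parameter regimes. arXiv:2602.10864, 2026.
\bibitem[DKM+94]{DKM94} M.~Dietzfelbinger, A.~Karlin, K.~Mehlhorn, F.~Meyer auf der Heide, H.~Rohnert, and R.~E. Tarjan. Dynamic perfect hashing: Upper and lower bounds. \emph{SIAM J. Comput.}, 1994.
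\bibitem[FKS84]{FKS84} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 1984.
\bibitem[GG81]{GG81} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. Syst. Sci.}, 1981.
\bibitem[GKK+18]{GKKLS18} P.~Gawrychowski, A.~Karczmarz, T.~Kociumaka, J.~\L\k{a}cki, and P.~Sankowski. Optimal dynamic strings. In \emph{SODA}, 2018.
\bibitem[HLW06]{HLW06} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 2006.
\bibitem[I17]{I17} T.~I. Longest common extensions with recompression. In \emph{CPM}, 2017.
\bibitem[Je\.z16]{J16} A.~Je\.z. Recompression: A simple and powerful technique for word equations. \emph{J. ACM}, 2016.
\bibitem[KK19]{KK19} D.~Kempa and T.~Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. In \emph{STOC}, 2019.
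\bibitem[KK20]{KK20} D.~Kempa and T.~Kociumaka. Resolution of the Burrows--Wheeler transform conjecture. In \emph{FOCS}, 2020. Full version: arXiv:1910.10631.
\bibitem[KK26]{KK26} D.~Kempa and T.~Kociumaka. Tight lower bounds for central string queries in compressed space. In \emph{SODA}, 2026. arXiv:2510.19820.
\bibitem[KNP23]{KNP23} T.~Kociumaka, G.~Navarro, and N.~Prezza. Toward a definitive compressibility measure for repetitive sequences. \emph{IEEE Trans. Inf. Theory}, 2023.
\bibitem[KRRW24]{KRRW24} T.~Kociumaka, J.~Radoszewski, W.~Rytter, and T.~Wale\'n. Internal pattern matching queries in a text and applications. \emph{SIAM J. Comput.}, 2024. arXiv:1311.6235.
\bibitem[Lar12]{Lar12} K.~G. Larsen. Higher cell probe lower bounds for evaluating polynomials. In \emph{FOCS}, 2012.
\bibitem[PTW10]{PTW10} R.~Panigrahy, K.~Talwar, and U.~Wieder. Lower bounds on near neighbor search via metric expansion. In \emph{FOCS}, 2010.
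\bibitem[Ryt03]{Ryt03} W.~Rytter. Application of Lempel--Ziv factorization to the approximation of grammar-based compression. \emph{Theor. Comput. Sci.}, 2003.
\bibitem[VY13]{VY13} E.~Verbin and W.~Yu. Data structure lower bounds on random access to grammar-compressed strings. In \emph{CPM}, 2013.
\end{thebibliography}

\end{document}
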